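\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\ot}{\otimes_{\bD}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Span}{Span}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title[Hopfish products as products of functions]
{Hopfish products of modules\\ as products of functions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blohmann, Tang, and Weinstein used a weak hopfish structure on the
irrational rotation algebra to multiply a family of modules
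$T^\alpha_{pq}$. We realize all these modules as spaces of functions on
$\R$ and obtain their tensor product by multiplying functions. The
resulting short proof also shows that the original formula needs a
correction for some parameters. We prove the corrected formula for all
parameters and determine exactly when the original one holds.
\end{abstract}

\maketitle

\section{Introduction}

This note rests on two elementary observations.
\begin{enumerate}
\item Pointwise multiplication of functions on $\R$ commutes with
translations and is bilinear over the trigonometric polynomials.
\item Up to constant factors, products and translates of Gaussians
$e^{i(ax^2+bx)}$ are again such Gaussians.
\end{enumerate}
Let $\lambda/2\pi$ be irrational. Translation by $\lambda$ and
multiplication by $e^{-ix}$, together with their inverses, generate the
algebraic irrational rotation algebra $A$. In \cite{btw}, Blohmann, Tang,
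and Weinstein encode the group law of $S^1/\Z$ by a coproduct bimodule
$\bD$ for $A$, in the sense of the hopfish algebras of \cite{twz}. This
bimodule defines a product $\ot$ of right $A$-modules. Their main
theorem, \cite[Theorem 2]{btw}, evaluates it on a family of modules
$T^\alpha_{pq}$. The proof there is to find a basis of the product,
relabel it, and compare the phases with which $A$ acts with those of the
expected answer. There are three cases, one of which is left to the
reader.

We shall instead embed every $T^\alpha_{pq}$ in the module of all
functions on $\R$. Its basis vectors become Gaussians if $p\neq0$, and
indicator functions of points if $p=0$. In all cases the tensor product
is then computed by the single map
\[
  f\otimes h\longmapsto \bigl(f(x)\,h(x+2\pi j)\bigr)_j ,
\]
where $j$ runs through the integers modulo $\gcd(p_1,p_2)$. The first
observation makes this map $A$-linear, so there is no action to compute
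on a relabeled basis. The second identifies its target. Bijectivity
comes down to a Vandermonde determinant or, if $p_1=p_2=0$, to
intersecting two arithmetic progressions. Nothing about simplicity or
classification of modules is needed.

The theorem cannot be proved exactly as printed, because it is not
always true. (We refer throughout to the arXiv version of \cite{btw}.)
For $(p_1,p_2)\ne(0,0)$ it asserts that the product consists of
$\gcd(p_1,p_2)$ copies of one module $T^\alpha_{pq}$. In fact the
parameters $\alpha$ of the summands differ by multiples of $2\pi$, and
this can change their isomorphism classes when $p$ and $q$ have a common
factor. Remark~\ref{rem:example} gives a counterexample that can be
checked by hand. Theorem~\ref{th:main} gives the product with no
restriction on the parameters, and Corollary~\ref{cor:printed} recovers
the printed formula in every case in which it is valid.

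The ingredients have a history. Blohmann and Weinstein \cite{bw} restate
the product formula and interpret it geometrically, by composing
embedded circles. The action by translation and multiplication is that
of Connes' modules \cite{co}, and Gaussian vectors in those modules are
multiplied by Dieng and Schwarz \cite{ds}, for a different tensor
product. Solving $q$-difference equations by Gaussians in the logarithm
of the variable is classical \cite{bi}. The link between tensor products
over a ring of Laurent polynomials and products of functions is standard
for $q$-holonomic functions; see \cite{gl}.

Closest to our calculation is the theory of pure $q$-difference modules
of van der Put and Reversat \cite[Section 1.4]{pr}, made more explicit
by Bugeaud \cite{bu}. There the multiplier $e^{i\lambda}$ is replaced by
a number off the unit circle, irreducible modules come from rank one
modules over ramified extensions, and tensor products are described by
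Galois descent. Our translation by $2\pi$ plays the role of their Galois
generator, and our Vandermonde matrix is the one that splits a tensor
product of Kummer extensions. The corrected summands are what that
theory, or Atiyah's products of bundles on an elliptic curve \cite{at},
would lead one to expect, and we claim no novelty for their shape.
Working with actual functions removes the need for normal forms and
descent data. It also covers the modules with $p=0$, which are torsion
over the Laurent polynomials and so disappear over a difference field.

Section~\ref{sec:structure} recalls the hopfish structure and reduces
$\ot$ to an ordinary tensor product. Section~\ref{sec:axioms} gives
short proofs of the axioms, including the other theorem of \cite{btw},
on the weak antipode. The product formula is proved in
Section~\ref{sec:product}, which does not depend on
Section~\ref{sec:axioms}. Only definitions are taken from \cite{btw},
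and no result cited above is used in the proofs.

\section{Description of the hopfish algebra}
\label{sec:structure}

\subsection{The algebra}
Let $A$ be the complex algebra generated by invertible elements $U,V$
subject to $UV=e^{i\lambda}VU$. The basis used in \cite{btw} is
$a_{mj}=V^jU^m$. We write $R=\C[V,V^{-1}]\subset A$, and $\otimes$
stands for $\otimes_\C$ when it joins two spaces.

\subsection{The coproduct}
The $(A\otimes A,A)$-bimodule $\bD$ has a basis $d_{n_1n_2l}$, indexed
by $\Z^3$, with
\begin{align}
 (a_{m_1j_1}\otimes a_{m_2j_2})\,d_{n_1n_2l}
  &=e^{-i\lambda[(n_1+m_1)j_1+(n_2+m_2)j_2]}\,
    d_{n_1+m_1,\,n_2+m_2,\,l-j_1-j_2},\label{eq:left}\\
 d_{n_1n_2l}\,a_{mj}
  &=e^{i\lambda m(l-j)}\,d_{n_1+m,\,n_2+m,\,l-j}.\label{eq:right}
\end{align}
The product of right $A$-modules $M$ and $N$ is
$M\ot N=(M\otimes N)\otimes_{A\otimes A}\bD$. For the vector
$\omega=d_{000}$, these formulas give
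\begin{equation}\label{eq:omega}
\begin{gathered}
 (U^mV^j\otimes U^nV^k)\,\omega=d_{m,n,-j-k},\\
 \omega U=(U\otimes U)\,\omega,\qquad \omega V=(V\otimes1)\,\omega .
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:R}
The module $M\ot N$ is naturally isomorphic to $M\otimes_RN$ with the
action
\[
 (f\otimes h)U=fU\otimes hU,\qquad
 (f\otimes h)V=fV\otimes h=f\otimes hV .
\]
\end{Lemma}

\begin{proof}
By the first line of \eqref{eq:omega}, the map $A\otimes A\to\bD$,
$b\mapsto b\omega$, is onto, and its kernel is spanned by the elements
$(U^mV^j\otimes U^nV^k)(V\otimes1-1\otimes V)$. Thus $\bD$ is the
quotient of $A\otimes A$ by the left ideal generated by
$V\otimes1-1\otimes V$. Tensoring $M\otimes N$ with this quotient imposes
exactly the relations $fV\otimes h=f\otimes hV$. The second line of
\eqref{eq:omega} gives the action.
\end{proof}

\subsection{The counit and the antipode}
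The counit $\be$ is the right $A$-module with basis $e_l$, $l\in\Z$, and
action $e_lU=e^{i\lambda l}e_l$, $e_lV=e_{l-1}$. Let $S$ be the
antiautomorphism of $A$ with $S(U)=U^{-1}$ and $S(V)=V$. The antipode
$\bS$ is the space $A$ with the left $A\otimes A$-action
$(a\otimes b)s=a\,s\,S(b)$.

\section{Proof of the axioms}
\label{sec:axioms}

\subsection{The coproduct and counit axioms}
Since $\bD=A\ot A$, the axioms of a sesquiunital sesquialgebra take the
following form.

\begin{Proposition}
We have $A\ot(A\ot A)\cong(A\ot A)\ot A$ as
$(A^{\otimes3},A)$-bimodules, and $\be\ot A\cong A\cong A\ot\be$ as
$(A,A)$-bimodules.
\end{Proposition}

\begin{proof}
The associativity isomorphism of $\otimes_R$ commutes with the diagonal
action of $U$. Since $\be$ is free over $R$ on the $U$-invariant vector
$e_0$, the maps $a\mapsto e_0\otimes a$ and $a\mapsto a\otimes e_0$ are
isomorphisms of right $A$-modules. All three maps commute with left
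multiplication on each factor $A$.
\end{proof}

\subsection{The antipode axioms}
Let $H$ be the space of right $A$-linear maps $\bD\to\be$, on which
$A\otimes A$ acts from the right by precomposition.

\begin{Definition}[\cite{btw}]
A \textbf{weak hopfish antipode} is a left $A\otimes A$-module that is
free of rank one over $A\otimes1$ and has a bilinear pairing with $H$,
nondegenerate in both arguments, such that
$\langle\zeta b,s\rangle=\langle\zeta,bs\rangle$ for all
$b\in A\otimes A$.
\end{Definition}

Let $\phi:\be\to\C$ take the coefficient of $e_0$. Note that
$\phi(vU)=\phi(v)$.

\begin{Theorem}[{\cite[Theorem 1]{btw}}]
The pairing
$\langle\zeta,s\rangle=\phi\bigl(\zeta((s\otimes1)\omega)\bigr)$ makes
$\bS$ a weak hopfish antipode.
\end{Theorem}

\begin{proof}
Freeness is clear. For $b=U^mV^j$, Eq.~\eqref{eq:omega} gives
$(1\otimes b)\omega=(S(b)\otimes1)\omega U^m$. Hence
\[
 \langle\zeta(a\otimes b),s\rangle
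 =\phi\bigl(\zeta((as\otimes b)\omega)\bigr)
 =\phi\bigl(\zeta((asS(b)\otimes1)\omega)\,U^m\bigr)
 =\langle\zeta,(a\otimes b)s\rangle .
\]
By \eqref{eq:right}, $\bD$ is a free right $A$-module on the vectors
$d_{n00}$. So $\zeta$ is determined by the values $\zeta(d_{n00})$, which
are arbitrary. The number
$\langle\zeta,U^nV^j\rangle=\phi(\zeta(d_{n00})V^j)$ is the coefficient
of $e_j$ in $\zeta(d_{n00})$. This proves nondegeneracy on both sides.
\end{proof}

\section{Products of modules}
\label{sec:product}

\subsection{Realization of the modules by functions}

\begin{Definition}[{\cite[Section 4.2]{btw}}]
For $\alpha\in\R$ and integers $(p,q)\ne(0,0)$, not necessarily coprime,
$T^\alpha_{pq}$ is the right $A$-module with basis $\xi_n$, $n\in\Z$,
and action
\begin{equation}\label{eq:T}
\begin{aligned}
 \xi_nU&=e^{\frac ip[\alpha+\lambda n+\frac12\lambda q(p+1)]}\,\xi_{n+q},
 &\quad \xi_nV&=\xi_{n-p} &\quad&(p\neq0),\\
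 \xi_nU&=\xi_{n+q},
 &\xi_nV&=e^{\frac iq(\alpha+\lambda n)}\,\xi_n &&(p=0).
\end{aligned}
\end{equation}
\end{Definition}

The space $\F$ of all functions $\R\to\C$ is a right $A$-module under
\[
 (fU)(x)=f(x+\lambda),\qquad (fV)(x)=e^{-ix}f(x),
\]
and $(\tau f)(x)=f(x+2\pi)$ is an automorphism of this module. Let
$\delta_y\in\F$ be equal to $1$ at $y$ and to $0$ elsewhere. Put
\begin{equation}\label{eq:model}
\begin{aligned}
 \xi^\alpha_n(x)&=\exp i\Bigl[\frac qp\,\frac{x^2}{2\lambda}
   +\frac\alpha p\,\frac x\lambda+\Bigl(\frac q2+\frac np\Bigr)x\Bigr]
   &\quad&(p\ne0),\\
 \xi^\alpha_n&=\delta_{-(\alpha+\lambda n)/q} &&(p=0).
\end{aligned}
\end{equation}
For $p\neq0$, expanding the square gives
\begin{equation}\label{eq:shift}
 \xi^\alpha_n(x+y)=\xi^\alpha_n(y)\,\xi^{\alpha+qy}_n(x).
\end{equation}
Since $\xi_n^{\alpha+q\lambda}=\xi^\alpha_{n+q}$, the case $y=\lambda$ is
the first of the four formulas \eqref{eq:T}. The other three are
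immediate. The functions $\xi^\alpha_n$, $n\in\Z$, are linearly
independent: either they have disjoint supports, or they are the
distinct characters $e^{inx/p}$ times one nowhere vanishing function. We
therefore identify $T^\alpha_{pq}$ with their span in $\F$.

In both cases $\tau T^\alpha_{pq}=T^{\alpha+2\pi q}_{pq}$. Also,
\eqref{eq:T} is unchanged when $2\pi p$ is added to $\alpha$. Hence
\begin{equation}\label{eq:period}
 T^{\alpha+2\pi m}_{pq}\cong T^\alpha_{pq}
 \qquad\text{for } m\in p\Z+q\Z .
\end{equation}

\subsection{Multiplication of the functions}
Let $T_1=T^{\alpha_1}_{p_1q_1}$ and $T_2=T^{\alpha_2}_{p_2q_2}$, and
denote their bases \eqref{eq:model} by $\xi_k$ and $\eta_l$. Let
$g=\gcd(p_1,p_2)\geq0$, and let $J\subset\Z$ be any set of
representatives for $\Z/g\Z$; thus $J=\Z$ if $g=0$. Pointwise
multiplication in $\F$ satisfies $(fh)U=(fU)(hU)$ and
$(fh)V=(fV)h=f(hV)$. By Lemma~\ref{lem:R}, we obtain an $A$-linear map
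\[
 \Phi:T_1\ot T_2\longrightarrow\F^J,\qquad
 f\otimes h\longmapsto(f\cdot\tau^jh)_{j\in J}.
\]
We shall see that $\Phi$ carries a spanning family to a basis of an
explicit submodule. It is then an isomorphism onto that submodule.

\medskip
\textbf{Case 1:} $g\neq0$. Set
\begin{equation}\label{eq:param}
 p=\frac{p_1p_2}{g},\qquad q=\frac{p_1q_2+p_2q_1}{g},\qquad
 \alpha=\frac{\alpha_1p_2+\alpha_2p_1}{g},\qquad
 \kappa=\frac{p_1q_2}{g}.
\end{equation}
Our claim is that
$T_1\ot T_2\cong\bigoplus_{j\in J}T^{\alpha+2\pi j\kappa}_{pq}$ for
every choice of $J$. We may assume $p_2\neq0$. Indeed, $\ot$ is
commutative by Lemma~\ref{lem:R}, and exchanging the factors only
replaces $\kappa$ by $q-\kappa$, which by \eqref{eq:period} amounts to
replacing $J$ by $-J$.

Let $\theta^j_n$ be the basis \eqref{eq:model} of
$T^{\alpha+2\pi j\kappa}_{pq}$. Then
\begin{equation}\label{eq:mult}
 \xi_k\cdot\tau^j\eta_l=\eta_l(x_n+2\pi j)\,\theta^j_n,\qquad
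 n=\frac{p_2k+p_1l}{g}+\frac{p(q_1+q_2-q)}{2},
\end{equation}
where $x_n=0$ if $p_1\ne0$, and $x_n=-(\alpha+\lambda n)/q$ if $p_1=0$.
The index $n$ is an integer, since for odd $p$ the numbers $p_1/g$ and
$p_2/g$ are odd, so that $q\equiv q_1+q_2 \bmod 2$. To see
\eqref{eq:mult} for $p_1\neq0$, apply \eqref{eq:shift} to $\eta_l$ with
$y=2\pi j$ and add the exponents in \eqref{eq:model}:
\begin{gather*}
 \frac{q_1}{p_1}+\frac{q_2}{p_2}=\frac qp,\qquad
 \frac{\alpha_1}{p_1}+\frac{\alpha_2+2\pi jq_2}{p_2}
   =\frac{\alpha+2\pi j\kappa}{p},\\
 \frac{q_1}{2}+\frac{k}{p_1}+\frac{q_2}{2}+\frac{l}{p_2}
   =\frac q2+\frac np .
\end{gather*}
For $p_1=0$ we have $p=\kappa=0$ and
$(q,\alpha,n)=\pm(q_1,\alpha_1,k)$. Then
$\xi_k=\theta^j_n=\delta_{x_n}$, and \eqref{eq:mult} is evaluation at
$x_n$.

Because $\eta_lV=\eta_{l-p_2}$, the tensors $\xi_k\otimes\eta_l$ with
$k\in\Z$ and $0\le l<|p_2|$ span $T_1\otimes_RT_2$. Group them by the
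value of $n$. As $p_1/g$ and $p_2/g$ are coprime, each $n\in\Z$ arises
from exactly $g$ of them, namely one for each
\[
 l=l_0+m|p_2|/g,\qquad 0\le m<g,
\]
where $l_0$ depends on $n$. By \eqref{eq:mult}, their images under
$\Phi$ are combinations of the $g$ vectors $\theta^j_n$, each placed in
its slot $j\in J$. The coefficients are
\[
 \eta_l(x_n+2\pi j)=\eta_{l_0}(x_n+2\pi j)\,z_j^{\,m},\qquad
 z_j=e^{\pm i(x_n+2\pi j)/g},
\]
the sign being that of $p_2$. The $z_j$ are distinct and $\eta_{l_0}$
has no zeros. So this is an invertible Vandermonde matrix with rescaled
rows. Letting $n$ vary, we see that $\Phi$ carries our spanning family
to a basis of $\bigoplus_{j\in J}T^{\alpha+2\pi j\kappa}_{pq}$.

\medskip
\textbf{Case 2:} $g=0$. Now $p_1=p_2=0$ and $q_1q_2\neq0$. Choose
$s_1,s_2\in\Z$ and define $q$ and $\alpha$ by
\begin{equation}\label{eq:param0}
 q=\gcd(q_1,q_2)=s_1q_2-s_2q_1,\qquad \alpha=s_1\alpha_2-s_2\alpha_1 .
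\end{equation}
The modules $T_1$ and $T_2$ are spanned by the $\delta_x$ with $x$ in
the progressions $C_1=-(\alpha_1+\lambda\Z)/q_1$ and
$C_2=-(\alpha_2+\lambda\Z)/q_2$. In $T_1\otimes_RT_2$ we have
$(e^{-ix}-e^{-iy})\,\delta_x\otimes\delta_y=0$. The product is therefore
spanned by the tensors
\[
 \delta_x\otimes\delta_{x+2\pi j},\qquad j\in\Z,\quad
 x\in D_j:=C_1\cap(C_2-2\pi j).
\]
The map $\Phi$ sends such a tensor to $\delta_x$ in slot $j$ and to zero
in the other slots. Hence
$T_1\ot T_2\cong\bigoplus_j\Span\{\delta_x\mid x\in D_j\}$.

The set $D_j$ is nonempty if and only if
$\alpha_1/q_1-\alpha_2/q_2-2\pi j$ lies in
$\frac{\lambda}{q_1}\Z+\frac{\lambda}{q_2}\Z=\frac{\lambda q}{q_1q_2}\Z$,
that is,
\begin{equation}\label{eq:meet}
 \frac{\alpha_1q_2-\alpha_2q_1}{\lambda q}\in
 \Z+j\,\frac{q_1q_2}{q}\,\frac{2\pi}{\lambda}.
\end{equation}
Since $\lambda/2\pi$ is irrational, this holds for at most one $j$. For
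such a $j$, the set $D_j$ is a coset of
$\frac{\lambda}{q_1}\Z\cap\frac{\lambda}{q_2}\Z=\frac\lambda q\Z$, and
its points satisfy
\[
 qx=s_1q_2x-s_2q_1x\equiv-(\alpha+2\pi js_1q_2)\pmod{\lambda\Z}.
\]
So the corresponding summand is $T^{\alpha+2\pi js_1q_2}_{0q}$. Since $q$
divides $q_2$, it is isomorphic to $T^\alpha_{0q}$ by \eqref{eq:period}.

\medskip
Together, the two cases prove the following.

\begin{Theorem}\label{th:main}
Let $(p_1,q_1)$ and $(p_2,q_2)$ be nonzero pairs of integers, and let
$\alpha_1,\alpha_2\in\R$.

If $p_1\ne0$ or $p_2\neq0$, then, with $p,q,\alpha,\kappa$ as in
\eqref{eq:param},
\[
 T^{\alpha_1}_{p_1q_1}\ot T^{\alpha_2}_{p_2q_2}\cong
 \bigoplus_{j\in J}T^{\alpha+2\pi j\kappa}_{pq},
\]
where $J$ is any set of representatives of the integers modulo
$\gcd(p_1,p_2)$.

If $p_1=p_2=0$, then, with $q,\alpha$ as in \eqref{eq:param0},
\[
 T^{\alpha_1}_{0q_1}\ot T^{\alpha_2}_{0q_2}\cong
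 \begin{cases}
  T^\alpha_{0q}&\text{if }\
   \dfrac{\alpha_1q_2-\alpha_2q_1}{\lambda q}\in
   \Z+\lcm(q_1,q_2)\dfrac{2\pi}{\lambda}\,\Z,\\[1ex]
  0&\text{otherwise.}
 \end{cases}
\]
\end{Theorem}

\subsection{Comparison with the original formula}
The second part of Theorem~\ref{th:main} is the statement of
\cite[Theorem 2]{btw}. In the first part, $p$, $q$, and $\alpha$ are also
those of \cite{btw}, where $\lcm(p_1,p_2)$ has to be given the sign of
$p_1p_2$. The only difference is the shift $2\pi j\kappa$.

\begin{Corollary}\label{cor:printed}
Let $g\ne0$. The product $T_1\ot T_2$ is isomorphic to the direct sum of
$g$ copies of $T^\alpha_{pq}$ if and only if $\gcd(p,q)$ divides
$\kappa$. In particular, this is so if $\gcd(p,q)=1$, if $g=1$, or if
one of $p_1,p_2$ is zero.
\end{Corollary}

\begin{proof}
Put $r=\gcd(p,q)$. If $r\mid\kappa$, apply \eqref{eq:period} to each
summand. This covers $p=0$, where $\kappa$ is $0$ or $q$.

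For the converse, let $p\ne0$. By \eqref{eq:shift}, the element
$U^{p/r}V^{q/r}$ acts diagonally on any $T^\beta_{pq}$, with eigenvalues
\[
 \xi^\beta_n(\lambda p/r)=c\,e^{i(\beta+\lambda n)/r},
\]
where $c\ne0$ is independent of $\beta$ and $n$. Choose $J$ containing
$1$. If the product is a sum of copies of $T^\alpha_{pq}$, then the
eigenvalues for $\beta=\alpha+2\pi\kappa$ occur among those for
$\beta=\alpha$. Thus $2\pi\kappa\in\lambda\Z+2\pi r\Z$, and
irrationality gives $r\mid\kappa$.

Finally, for $g=1$ take $J=\{0\}$ in the theorem.
\end{proof}

Three comments conclude the note.

\begin{Remark}\label{rem:example}
The shift cannot be omitted. For $T^0_{2,1}\ot T^0_{2,-1}$, the formula
of \cite{btw} gives two copies of $T^0_{2,0}$, whereas
Theorem~\ref{th:main} gives $T^0_{2,0}\oplus T^{2\pi}_{2,0}$. Here is a
check that uses only Lemma~\ref{lem:R} and \eqref{eq:T}. The factors are
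free over $R$ on $\xi_0,\xi_1$ and on $\eta_0,\eta_{-1}$, so
$\xi_0\otimes\eta_0$ and $\xi_1\otimes\eta_{-1}$ are linearly
independent. The phases in \eqref{eq:T} cancel, and
\[
 (\xi_0\otimes\eta_0)U=\xi_1\otimes\eta_{-1},\qquad
 (\xi_1\otimes\eta_{-1})U=\xi_2\otimes\eta_{-2}=\xi_0\otimes\eta_0 .
\]
So $U$ has both $1$ and $-1$ as eigenvalues. On a sum of copies of
$T^\beta_{2,0}$, whatever $\beta$ may be, the ratio of two eigenvalues
of $U$ is of the form $e^{i\lambda n/2}$ and is never $-1$.

The step that fails in \cite{btw} is the relabeling $\nu$ in Case~1 of
Section~4.4. In this example it sends $[k_1,k_2]$ to
$(k_1+k_2\bmod2,\;k_1+k_2)$, which is not a bijection onto
$\Z/2\Z\times\Z$.
\end{Remark}

\begin{Remark}
The addition of fractions noticed in \cite{btw,bw} is visible in
\eqref{eq:model}: the fraction $q/p$ is the coefficient of
$ix^2/2\lambda$ in the exponent, and exponents add. Case~1 uses only
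$\lambda\neq0$, so the first part of Theorem~\ref{th:main} holds for
rational rotations as well.
\end{Remark}

\begin{Remark}
The module $T^\alpha_{10}$ consists of the trigonometric polynomials
multiplied by $e^{i\alpha x/\lambda}$. It is unchanged when $\lambda$ is
added to $\alpha$, and $U$ has the eigenvalues $e^{i(\alpha+\lambda n)}$
on it. With \eqref{eq:period}, this shows that the isomorphism classes
of these modules correspond to the points of
$\R/(2\pi\Z+\lambda\Z)$. Since
$T^\alpha_{10}\ot T^\beta_{10}\cong T^{\alpha+\beta}_{10}$, they form a
copy of the group $S^1/\Z$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{at}
Atiyah, M.~F., Vector bundles over an elliptic curve,
{\em Proc. London Math. Soc.} (3) {\bf 7} (1957), 414--452.

\bibitem{bi}
Birkhoff, G.~D., The generalized Riemann problem for linear differential
equations and the allied problems for linear difference and
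$q$-difference equations, {\em Proc. Amer. Acad. Arts Sci.} {\bf 49}
(1913), 521--568.

\bibitem{btw}
Blohmann, C., Tang, X., and Weinstein, A., Hopfish structure and modules
over irrational rotation algebras, arXiv:math/0604405 (2006).

\bibitem{bw}
Blohmann, C., and Weinstein, A., Group-like objects in Poisson geometry
and algebra, arXiv:math/0701499 (2007).

\bibitem{bu}
Bugeaud, V., Local Galois group of irregular $q$-difference equations,
{\em Ann. Inst. Fourier} {\bf 68} (2018), 901--964.

\bibitem{co}
Connes, A., $C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle,
{\em C. R. Acad. Sci. Paris} {\bf 290} (1980), 599--604.

\bibitem{ds}
Dieng, M., and Schwarz, A., Differential and complex geometry of
two-dimensional noncommutative tori, arXiv:math/0203160 (2002).

\bibitem{gl}
Garoufalidis, S., and L\^e, T.~T.~Q., A survey of $q$-holonomic
functions, arXiv:1601.07487 (2016).

\bibitem{pr}
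van der Put, M., and Reversat, M., Galois theory of $q$-difference
equations, {\em Ann. Fac. Sci. Toulouse Math.} (6) {\bf 16} (2007),
665--718.

\bibitem{twz}
Tang, X., Weinstein, A., and Zhu, C., Hopfish algebras,
arXiv:math/0510421 (2005).

\end{thebibliography}
\end{document}
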